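# The optimal rate of convergence for the profile of random Pólya trees, and the second term of their height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota and Gittenberger proved that the rescaled profile of a uniform unlabelled rooted tree converges weakly to Brownian excursion local time. We replace weak convergence by a coupling whose error is optimal up to a constant factor. For the uniform norm, the Prokhorov distance to the limit has exact order $n^{-1/4}(\log n)^{3/4}$, and the 1-Wasserstein distance has exact order $n^{-1/4}(\log n)^{1/2}$. We also show that the expected height is $c\sqrt n-\frac16\log n+O(1)$. The results extend to arbitrary degree restrictions and to conditioned Galton–Watson trees with an exponential moment.

## 1. Introduction

### Known results

A Pólya tree is an unlabelled rooted tree. The generating function of these trees satisfies $y(x)=1-b\sqrt{\rho-x}+O(\rho-x)$, with $\rho=0.33832\ldots$ and $b=2.68112\ldots$.

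For a random rooted tree with $n$ vertices, let $H_n$ be its height. Let $L_n(k)$ be the number of vertices at depth $k$, interpolated linearly, and put
$$\lambda_n(t)=n^{-1/2}L_n(t\sqrt n).$$
Let $\mathsf L$ be the local time of a standard Brownian excursion $\mathbf e$. For uniform Pólya trees, Drmota and Gittenberger [8] proved that $\lambda_n$ converges weakly in $C[0,\infty)$ to
$$\lambda(t)=\tfrac\alpha2\,\mathsf L\big(\tfrac\alpha2t\big),\tag{1}$$
with $\alpha=b\sqrt{\rho/2}$. They also found the leading term of each moment of $H_n$.

Convergence to the continuum random tree was proved for various degree sets in [15, 10]. Panagiotou and Stufler [16] proved it for arbitrary degree sets, together with sub-Gaussian bounds for height and width. For conditioned Galton–Watson trees, convergence of the profile is due to [7, 17, 12]; see also [1]. These limit theorems give no rate. For one functional, the width of Cayley trees, Chassaing and Marckert [6] obtained the moments with relative error $O(n^{-1/4}\sqrt{\log n})$.

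For the mean height, a precise expansion is known in the exactly solvable case of plane trees [5]. For binary plane trees, Flajolet and Odlyzko [9] obtained the error term $O(n^{1/4+\varepsilon})$. Broutin and Flajolet [4] proved a local limit law for binary Pólya trees. The generating function estimates of [8, 9] contain an unspecified logarithmic error, which has the same order as the term identified in Theorem 4 below.

To my knowledge, no rate in the functional limit theorem and no logarithmic second term for the height were previously known, even for Cayley trees.

### The model

Let $(\xi,D)$ be a random pair, where $\xi\in\mathbb N_0$ and $D$ is a finite rooted tree with $\zeta\ge1$ vertices. Assume
$$\mathbf E\xi=1,\qquad \mathbf Ee^{c(\xi+\zeta)}<\infty\ \text{ for some }c>0,\qquad \mathbf P(\xi=0,\zeta=1)>0.\tag{2}$$
Build a Galton–Watson tree, the *skeleton*, from independent copies $(\xi_v,D_v)$. The vertex $v$ has $\xi_v$ children in the skeleton and is identified with the root of the *decoration* $D_v$. Call the resulting tree $\mathcal T$, and let $\mathcal T_n$ be $\mathcal T$ conditioned to have $n$ vertices. Put
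$$\sigma^2=\operatorname{Var}\xi,\qquad \mu=\mathbf E\zeta,\qquad \alpha=\sigma\sqrt\mu,\qquad \gamma=1-\frac{2\,\mathbf E[\xi(\xi-1)(\xi-2)]}{3\sigma^4}.$$
Let $d$ be the gcd of the support of $\xi+\zeta-1$. Throughout, $n$ is large and $n\equiv1\pmod d$.

The case $\zeta=1$ gives conditioned Galton–Watson trees. For Pólya trees we use the following result of Panagiotou and Stufler [16, §§4–5].

> If $\Omega\subseteq\mathbb N_0$ contains $0$ and an integer at least $2$, the uniform Pólya tree with $n$ vertices and out-degrees in $\Omega$ is distributed as $\mathcal T_n$ for a pair satisfying (2).

For $\Omega=\mathbb N_0$, their construction is as follows. The variable $\xi$ is Poisson(1) and independent of $D$. For each $i\ge2$ and each Pólya tree $t$, the root of $D$ carries an independent Poisson$(\rho^{i|t|}/i)$ number of bundles, each consisting of $i$ copies of $t$. Here $\sigma=1$, $\gamma=1/3$, and $\mu=b^2\rho/2=1.216\ldots$ by (4) below.

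### New results

All statements concern $\mathcal T_n$ under (2), with $\lambda$ given by (1). We write $\|\cdot\|$ for the supremum norm. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-K})$ for every $K$. The positive constants $c,C$ depend only on the law of $(\xi,D)$ and may change from line to line.

**Theorem 1.** There is an absolute constant $A$ such that the following hold.

(a) There is a coupling in which, with probability at least $1-n^{-1/2}(\log n)^A$,
$$\|\lambda_n-\lambda\|\le Cn^{-1/4}\sqrt{\|\lambda\|\log n}.$$

(b) In every coupling, w.o.p.,
$$\|\lambda_n-\lambda\|\ge cn^{-1/4}\sqrt{\|\lambda\|\log n}.$$

(c) There is a coupling in which $\|\lambda_n-\lambda\|\le n^{-1/4}(\log n)^A$ w.o.p.

**Corollary 2.** On $(C_0[0,\infty),\|\cdot\|)$, the Prokhorov and Wasserstein distances between the laws of $\lambda_n$ and $\lambda$ satisfy
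$$d_{\rm P}\asymp n^{-1/4}(\log n)^{3/4},\qquad W_p\asymp n^{-1/4}(\log n)^{1/2}\quad(1\le p<2).$$
For $2\le p<\infty$ we have $W_p=n^{-1/4}(\log n)^{O(1)}$.

We do not determine the power of the logarithm for $p\ge2$.

For Pólya trees the lower bound is not an effect of interpolation. At this precision they behave differently from Galton–Watson trees. Write $\|f\|_n=\sup_{k\in\mathbb N_0}|f(k/\sqrt n)|$.

**Theorem 3.** (a) For conditioned Galton–Watson trees ($\zeta=1$), there is a coupling in which $\|\lambda_n-\lambda\|_n\le Cn^{-1/4}/\log n$ with probability $1-o(1)$.

(b) For uniform Pólya trees ($\Omega=\mathbb N_0$), in every coupling $\|\lambda_n-\lambda\|_n\ge cn^{-1/4}\sqrt{\|\lambda\|\log n}$ with probability $1-o(1)$.

For the height, let $m_r=\mathbf E\|\mathbf e\|^r$, so that $m_1=\sqrt{\pi/2}$. Recall that
$$\Theta(x):=\mathbf P(\|\mathbf e\|\ge x)=2\sum_{m\ge1}(4m^2x^2-1)e^{-2m^2x^2}\qquad(x>0),$$
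and $\Theta(x)=1$ for $x\le0$.

**Theorem 4.** Uniformly in integers $k\ge1$,
$$\mathbf P(H_n\ge k)=\Theta\Big(\frac{\alpha}{2\sqrt n}\Big(k+\frac\gamma2\log n\Big)\Big)+O\big(n^{-1/2}e^{-ck/\sqrt n}\big).$$
For every integer $r\ge1$,
$$\mathbf EH_n^r=m_r\Big(\frac{2\sqrt n}\alpha\Big)^r-\frac{\gamma r}2\,m_{r-1}\Big(\frac{2\sqrt n}\alpha\Big)^{r-1}\log n+O(n^{(r-1)/2}).$$
In particular, for uniform Pólya trees,
$$\mathbf EH_n=\frac{2\sqrt{\pi n}}{b\sqrt\rho}-\frac16\log n+O(1).$$

Thus, when $\gamma\ne0$, the Kolmogorov distance in the limit law for the height has exact order $n^{-1/2}\log n$. Plane trees have $\gamma=0$, in agreement with [5].

### Method and classical tools

As in [6, 12], we read the profile from the breadth-first walk by a time change. We couple this walk with a Brownian excursion block by block, with polylogarithmic error. The two time changes then differ by a polylogarithmic amount, which is too much for the sharp bound. We cancel this difference by small Cameron–Martin shifts, each chosen from the past of the construction. Theorem 4 is proved separately, by generating functions.

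Besides textbook facts, we use four results.

* **Komlós–Major–Tusnády [13].** A centred random walk $S$ whose steps have an exponential moment can be coupled with a Brownian motion $B$ of the same variance so that $\mathbf P(\max_{i\le M}|S_i-B(i)|>C\log M+t)\le Ce^{-ct}$.
* **Gaussian isoperimetry [3].** Let $\mathcal K$ be the Cameron–Martin unit ball of a centred Gaussian measure $\nu$ on a separable Banach space. Then $\nu(E+t\mathcal K)\ge\Phi(\Phi^{-1}(\nu(E))+t)$ for closed $E$, where $\Phi$ is the normal distribution function.
* **Strassen [18].** Let $\nu,\nu'$ be probability measures on a Polish space, and let $E^s$ denote the closed $s$-neighbourhood of $E$. If $\nu(E)\le\nu'(E^s)+\varepsilon$ for all closed $E$, then some coupling has distance greater than $s$ with probability at most $\varepsilon$.
* **Jeulin [11]; see also [2, 17].** If $\tau_{\mathbf e}(u)=\int_0^u dv/\mathbf e(v)$, then $\mathbf e\circ\tau_{\mathbf e}^{-1}$, extended by zero, has the law of $t\mapsto\frac12\mathsf L(t/2)$.

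## 2. Sizes of forests

Let $h(x,r)$ be the probability that $x$ independent copies of $\mathcal T$ have $r$ vertices in total. Put
$$\psi(y,R)=\frac{y}{\sigma\sqrt{2\pi R^3}}\exp\Big(-\frac{y^2}{2\sigma^2R}\Big),\qquad \beta=\frac{\sqrt{2\mu}}\sigma.$$

**Lemma 5.** For large $r$, uniformly for $1\le x\le r^{2/3}$ with $x\equiv r\pmod d$,
$$h(x,r)=\frac d\mu\,\psi(x,r/\mu)\big(1+O(r^{-1/2}+x^3r^{-2})\big).\tag{3}$$

*Proof.* Let $T(z)=\mathbf Ez^{|\mathcal T|}$ and $G(z,v)=\mathbf Ez^\zeta v^\xi$. Then $T=G(z,T)$, and $G$ is analytic in a polydisc of radius greater than 1.

We have $|\mathcal T|-1=\sum_v(\xi_v+\zeta_v-1)$. By the last condition in (2), every possible value of $\xi+\zeta-1$ is a possible value of $|\mathcal T|-1$. Hence $T(\omega z)=\omega T(z)$ when $\omega^d=1$, and $|T(z)|<1$ at all other points of the unit circle. At those points $|G_v(z,T(z))|<1$, so $T$ continues analytically across them.

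Solving $v=G(z,v)$ for $z$ near $(1,1)$ gives $-\log z=\beta^{-2}(1-v)^2(1+O(1-v))$. Consequently $T(e^{-w^2})$ extends analytically to a neighbourhood of $w=0$, with
$$T(e^{-w^2})=1-\beta w+O(w^2).\tag{4}$$
So $T$ is analytic and bounded in a disc of radius greater than 1, slit along the rays $\omega[1,\infty)$.

Apply Cauchy's formula to $h(x,r)=[z^r]T^x$. Use arcs of a fixed circle of radius greater than 1. Join them around the slits by the curves $z=\omega e^{-w^2}$, where $w=w_0+it$ and $w_0=\beta x/(2r)$. The arcs contribute $O(e^{-cr})$. The $d$ curves together contribute
$$\frac d\pi\, e^{-\beta^2x^2/(4r)}\int_{-t_0}^{t_0}e^{-rt^2}\,w\,e^{O(x|w|^2)}\,dt,\qquad t_0\ge c.$$
Since $xw_0^2=O(1)$, the integral equals
$$w_0\sqrt{\pi/r}+O\Big(x\int_{\mathbb R}|w|^3e^{-rt^2/2}dt\Big)=w_0\sqrt{\pi/r}\,\big(1+O(rw_0^3+r^{-1/2})\big).$$
This gives (3). ∎

In particular,
$$h(1,n)=\frac{d\beta}{2\sqrt\pi}\,n^{-3/2}\big(1+O(n^{-1/2})\big).\tag{5}$$
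Therefore an event that holds w.o.p. without conditioning also holds w.o.p. given $|\mathcal T|=n$. We use this without further mention.

## 3. A priori estimates

From now on,
$$\ell=(\log n)^2,\qquad U=n/\mu,\qquad M(x)=\lceil x^2\ell^{-10}\rceil.$$

### The walk

List the pairs $(\xi_i,D_i)$ in breadth-first order of the skeleton. Without conditioning, they are the initial part of an i.i.d. sequence. Put
$$S_i=1+\sum_{m\le i}(\xi_m-1),\qquad V_i=\frac1\mu\sum_{m\le i}\zeta_m,\qquad r_i=n-\mu V_i.$$
The skeleton has $N=\min\{i:S_i=0\}$ vertices. In $\mathcal T_n$ we have $N\le n$ and $V_N=U$.

Let $Z_k$ be the size of generation $k$ of the skeleton, and let $Z^*=\max_kZ_k$. With $I_k=Z_0+\dots+Z_{k-1}$, we have $S_{I_k}=Z_k$. The *discrete clock* is the function $g$ on $[0,N]$ given by
$$g(t)=k+(t-I_k)/Z_k\qquad(I_k\le t\le I_{k+1},\ Z_k>0).$$

**Lemma 6.** In $\mathcal T_n$ the following hold w.o.p.

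* **(D1)** For $0\le i<j\le N$, both $|S_j-S_i|$ and $|V_j-V_i-(j-i)|$ are at most $\ell\sqrt{j-i}$.
* **(D2)** For $i<N$, we have $S_i\le\ell\sqrt{r_i}$ and $h(S_i,r_i)\ge\exp(-\ell^{2/3})$.
* **(D3)** $\sum_{i<N}S_i^{-2}\le\ell^2$.
* **(D4)** If $i<N$, $S_i=x\ge\ell^{10}$ and $i\le t\le i+M(x)$, then
$$g(t)-g(i)=\int_i^t\frac{ds}{S_{\lfloor s\rfloor}}+O(\ell^{-4}).$$

Moreover, for each $K$, with probability $1-O(n^{-K})$,
$$\max_k|L_n(k)-\mu Z_k|\le C_K\big(\sqrt{Z^*\log n}+\ell^2\big).\tag{6}$$

*Proof.* (D1) follows from Bernstein's inequality and a union bound.

The first part of (D2) follows from (D1) with $j=N$, since $N-i\le r_i$. For the second part, stop the walk at the first violation. The strong Markov property bounds the conditional probability of a violation by $\exp(-\ell^{2/3})/h(1,n)$.

For (D3), note that from any point of $[1,2x]$ the unconditioned walk hits 0 within $2x^2$ steps with probability at least $c$. For large $x$ this follows from the central limit theorem, and for bounded $x$ from $\mathbf P(\xi=0)>0$. So w.o.p. the walk visits $[x,2x)$ at most $2x^2\ell$ times before time $N$. Sum over the $O(\log n)$ dyadic values $x\le n$.

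For (D4), (D1) gives $S=x(1+O(\ell^{-4}))$ on $[i,i+M(x)]$. It also shows that every generation $[I_k,I_{k+1}]$ meeting this interval has $x/3\le Z_k\le3x$, and that $|S_m-Z_k|\le\ell\sqrt{3x}$ on it. Hence, on such a generation,
$$\frac1{Z_k}-\frac1{S_m}=\frac{S_m-Z_k}{Z_k^2}+O(\ell^2x^{-2}).$$
The error terms contribute $O(\ell^{-8})$ in total. There are at most two incomplete generations, and they contribute $O(\ell x^{-1/2})=O(\ell^{-4})$.

The complete generations contribute $\sum_m w_m(\xi_m-1)$, summed over at most $M(x)$ consecutive indices. Here
$$w_m=(I_{k+1}-m)/Z_k^2\le3/x\qquad(I_k<m\le I_{k+1}).$$
These weights are predictable; set $w_m=0$ for $m>N$. By the martingale form of Bernstein's inequality, w.o.p.
$$\Big|\sum_{i'<m\le j'}\min(xw_m/3,1)(\xi_m-1)\Big|\le\ell\sqrt{j'-i'}$$
for all integers $i'<j'\le n$ and $x\le n$. So this contribution is $O(\ell\sqrt{M(x)}/x)=O(\ell^{-4})$.

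For (6), let $D(j)$ be the number of vertices of $D$ at depth $j$, and let $\mu_j=\mathbf ED(j)$. Then $\sum_j\mu_j=\mu$. Since $D(j)\le\zeta\mathbf 1_{\{\zeta>j\}}$, we have $\mathbf E[D(j)^2e^{cD(j)}]\le Cq^{2j}$ for some $q<1$. By Bernstein's inequality, with probability $1-O(n^{-K})$ in $\mathcal T_n$,
$$\Big|\sum_{i<m\le i'}(D_m(j)-\mu_j)\Big|\le C_K\big(q^j\sqrt{(i'-i)\log n}+\log n\big)$$
for all $i<i'\le N$ and $j\le\ell$. With the same probability, all $\zeta_m\le\ell$, and $|Z_{k+1}-Z_k|\le C_K(\sqrt{Z^*\log n}+\log n)$ for all $k$. Setting $Z_k=0$ for $k<0$, we obtain
$$L_n(k)=\sum_{j\le\ell}\mu_jZ_{k-j}+O_K\big(\sqrt{Z^*\log n}+\ell^2\big).$$
Now (6) follows from $\sum_j j\mu_j<\infty$ and $n\sum_{j>\ell}\mu_j\to0$. ∎

### The excursion

Let $Y(u)=\sigma\sqrt U\,\mathbf e(u/U)$ for $0\le u\le U$. The *continuous clock* is $\tau(u)=\int_0^udv/Y(v)$. Define $X$ by $X(\tau(u))=Y(u)$, and put $X=0$ after $\tau(U)$. By Jeulin's theorem and scaling, we may take
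$$\sqrt n\,\lambda(t/\sqrt n)=\mu X(t).\tag{7}$$
The processes $X$ and $Y$ determine each other, and $\|X\|=\|Y\|$.

The process $Y$ is a scaled three-dimensional Bessel bridge. Given its past and $Y(u)=y$, with $R=U-u$, its future has the law of
$$v\mapsto\big|(y(1-v/R),0,0)+\sigma\mathbf b(v)\big|,\tag{8}$$
where $\mathbf b$ is a three-dimensional Brownian bridge of duration $R$. Let $B$ be Brownian motion of variance $\sigma^2$ started at $y>0$. For $s<R$, the law of (8) on $[0,s]$ has density
$$\mathbf 1_{\{\min B>0\}}\ \psi(B(s),R-s)/\psi(y,R)\tag{9}$$
with respect to the law of $B$.

Gaussian estimates for $\mathbf b$ show that, with probability $1-O(n^{-K})$,
$$|Y(u)-Y(v)|\le C_K\sqrt{(1+|u-v|)\log n}\qquad\text{for all }u,v.\tag{10}$$

**Lemma 7.** The following hold w.o.p.

* **(B1)** $|Y(u)-Y(v)|\le\ell\sqrt{1+|u-v|}$ for all $u,v$, and $\sqrt n/\ell\le\|Y\|\le\ell\sqrt n$.
* **(B2)** $|\tau(u)-\tau(v)|\le\ell(1+|u-v|)$ for all $u,v$.
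* **(B3)** If $|t-t'|\le s$, then $|X(t')-X(t)|\le C\ell\sqrt{sX(t)}+C\ell^2(1+s)$.

*Proof.* (B1) follows from (10) and the standard bound
$$|\Theta'(x)|\le C\exp\big(-c(x^2+x^{-2})\big).\tag{11}$$

For three-dimensional Brownian motion, $\int_0^1dv/|B(v)|$ has bounded mean, uniformly in the starting point. By Khas'minskii's lemma it has a uniformly bounded exponential moment. The bridge on $[0,2U/3]$ has bounded density with respect to Brownian motion. A union bound over unit intervals and time reversal give (B2).

Finally, $\tau^{-1}$ has derivative $X$. So the oscillation $o$ of $X$ between $t$ and $t'$ satisfies $o\le\ell\sqrt{1+s(X(t)+o)}$. This gives (B3). ∎

## 4. Coupling one block

Call $(x,r,M')$ *admissible* if $x,r$ are integers and, with $M=M(x)$,
$$r\le n,\qquad \ell^{10}\le x\le\ell\sqrt r,\qquad h(x,r)\ge e^{-\ell^{2/3}},\qquad |M'-M|\le2\ell\sqrt M.$$
Then $\ell^{10}\le M\le2\ell^{-8}r$. Put $R'=r/\mu-M+M'$.

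Let $\mathbf Q$ be the law of the first $M$ pairs $(\xi_i,D_i)$ when the walk starts at $x$ and the forest it explores is conditioned to have $r$ vertices. Let $\mathbf B_y$ be the law on $C[0,M']$ of the path (8) with $R=R'$.

**Lemma 8.** The following hold uniformly over admissible triples.

(a) There is a coupling of $\mathbf Q$ with $Y^0\sim\mathbf B_x$ in which, w.o.p.,
$$\sup_{t\le M}|Y^0(tM'/M)-S_{\lfloor t\rfloor}|\le\ell^3.$$

(b) There is a coupling of $Y^0\sim\mathbf B_x$ and $Y^1\sim\mathbf B_y$ with $\|Y^1-Y^0\|\le|y-x|$.

(c) Let $f$ be continuous and affine on each half of $[0,M']$, with $f(M')=0$ and $\|f\|\le\sqrt M$. There is a coupling of $Y^0\sim\mathbf B_x$ and $Y^1\sim\mathbf B_{x+f(0)}$ with
$$\mathbf P(Y^1\ne Y^0+f)\le C\ell\|f\|/\sqrt M+n^{-2}.$$

*Proof.* (a) *Step 1: the unconditioned coupling.* Couple the unconditioned walk from $x$ with a Brownian motion $B$ from $x$ by the Komlós–Major–Tusnády theorem. Then sample the decorations given the $\xi_i$. The process
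$$B'(v)=x+\sqrt{M'/M}\,\big(B(vM/M')-x\big)$$
is a Brownian motion on $[0,M']$. Let $\mathcal E$ be the event that
$$\max_{i\le M}|S_i-x|\le\ell\sqrt M,\qquad |V_M-M|\le\ell\sqrt M,\qquad \sup_{t\le M}|B'(tM'/M)-S_{\lfloor t\rfloor}|\le C\ell^2.$$
Since $M'/M=1+O(\ell/\sqrt M)$, we have $\mathbf P(\mathcal E^c)\le e^{-c\ell}$.

*Step 2: comparing the densities.* Let $F$ and $F'$ be the densities of $\mathbf Q$ and $\mathbf B_x$, evaluated at the pairs and at $B'$ respectively. On $\mathcal E$ both paths stay positive, so
$$F=\frac{h(S_M,r-\mu V_M)}{h(x,r)},\qquad F'=\frac{\psi(B'(M'),r/\mu-M)}{\psi(x,R')}.$$
For $y\asymp x$ and $R\asymp r$,
$$|\partial_y\log\psi|\le C\ell^2/x,\qquad|\partial_R\log\psi|\le C\ell^4/x^2.\tag{12}$$
Since $r\ge\ell^{18}$, Lemma 5 applies to both values of $h$, with relative error $O(\ell^4/x)$. Hence
$$|F-F'|\le\delta F'\quad\text{on }\mathcal E,\qquad\text{where }\delta=C\ell^4/x.$$
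The same estimates give $\psi(x,R')\asymp h(x,r)$. So $F,F'\le C\exp(\ell^{2/3})$ everywhere, and
$$\varepsilon:=\mathbf E[(F+F')\mathbf 1_{\mathcal E^c}]\le e^{-c\ell}.$$

Now use the probability measure $F\cdot\mathbf P$. Under it, the pairs have law $\mathbf Q$ and $\mathcal E$ holds w.o.p. The law $\nu$ of $B'$ satisfies $|\nu(E)-\mathbf B_x(E)|\le\delta\mathbf B_x(E)+\varepsilon$ for every Borel set $E$. Applying this also to the complement gives
$$\nu(E)\le \mathbf B_x(E)+\delta\min\{\mathbf B_x(E),1-\mathbf B_x(E)\}+\varepsilon.\tag{13}$$

*Step 3: correcting the second marginal.* Adding to $\mathbf b$ a function of Cameron–Martin norm at most $t$ moves (8) by at most $\sigma t\sqrt{M'}$ on $[0,M']$. Also $\Phi'\ge c\,\Phi(1-\Phi)$, which implies
$$\Phi(z+t)-\Phi(z)\ge ct\min\{\Phi(z),1-\Phi(z)\}\qquad(0\le t\le1).$$
Gaussian isoperimetry with $t=C\delta$ therefore turns (13) into $\nu(E)\le\mathbf B_x(E^s)+\varepsilon$ for closed $E$, where $s=C\delta\sqrt{M'}\le1$. By Strassen's theorem, $B'$ can be coupled with $Y^0\sim\mathbf B_x$ within distance 1, except with probability $\varepsilon$. Gluing the two couplings along $B'$ proves (a).

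(b) Use the same bridge $\mathbf b$ in (8).

(c) Let $\mathcal G$ be the set of paths $\chi$ with $\|\chi-x\|\le2\ell\sqrt M$. Since $B'\in\mathcal G$ on $\mathcal E$, we have $\mathbf B_x(\mathcal G^c)\le\varepsilon$. For $\chi\in\mathcal G$, the paths $\chi$ and $\chi+f$ are positive and have the same endpoint. By (9) and the Cameron–Martin formula, the density of the law of $Y^1-f$ with respect to $\mathbf B_x$ on $\mathcal G$ is
$$\frac{\psi(x,R')}{\psi(x+f(0),R')}\exp\Big(-\frac1{\sigma^2}\int f'\,d\chi-\frac1{2\sigma^2}\int (f')^2dv\Big).$$
The derivative $f'$ takes two values, both $O(\|f\|/M)$. Together with (12), this shows that the density is $\exp(O(\ell\|f\|/\sqrt M))$. A maximal coupling proves (c). ∎

## 5. The global coupling

**Proposition 9.** There is a coupling of $\mathcal T_n$ and $X$ in which, with probability $1-O(\ell^{122}n^{-1/2})$,
$$\max_k|Z_k-X(k)|\le Cn^{1/4}/\log n.$$
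There is also a coupling in which this maximum is at most $n^{1/4}\ell^{24}$ w.o.p.

*Proof.* **Step 1: the blocks.** Put $i_0=u_0=0$. Given $i_j$ and $u_j$, let $x_j=S_{i_j}$ and $M_j=M(x_j)$, and set
$$i_{j+1}=\min(N,i_j+M_j),\qquad u_{j+1}=\min\big(U,\max(u_j,V_{i_j}+M_j)\big).$$
Stop at the index $J$ with $i_J=N$. Note that $u_{j+1}$ is determined by the first $i_j$ pairs.

Suppose that (D1)–(D4) hold. Within block $j$,
$$|S_i-x_j|\le\ell\sqrt{M_j}\le\ell^{-4}x_j+\ell.\tag{14}$$
If $M_j\ge2$, then $x_j>\ell^5$ and this bound is at most $2\ell^{-4}x_j$. Hence $i_{j+1}=i_j+M_j$ for all $j<J$. Each block also contributes at least $\ell^{-10}/2$ to the sum in (D3). Therefore
$$J\le2\ell^{12}.\tag{15}$$

We claim that
$$|u_j-V_{i_j}|\le2\ell\sqrt{\max(M_j,\ell^{10})}\qquad(j\le J).\tag{16}$$
Argue by induction. If $u_j\le V_{i_j}+M_j$, then (D1) gives $|u_{j+1}-V_{i_{j+1}}|\le\ell\sqrt{M_j}$. This suffices, because $M_j\le4\max(M_{j+1},\ell^{10})$ by (14). Otherwise $u_{j+1}=u_j$, and (16) forces $M_j<\ell^{10}$. Then
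$$-\ell\sqrt{M_j}\le u_{j+1}-V_{i_{j+1}}\le u_j-V_{i_j}\le2\ell^6.$$
This proves (16). In particular $U-u_J\le2\ell^6$.

Call block $j$ *regular* if $u_{j+1}=V_{i_j}+M_j$ and $(x_j,r_{i_j},u_{j+1}-u_j)$ is admissible. This depends only on the first $i_j$ pairs. In a regular block, $R'=U-u_j$. By (D2) and (16), under (D1)–(D4) every block with $x_j\ge\ell^{10}$ is regular.

**Step 2: the construction.** Let $\phi$ be the piecewise linear map with $\phi(i_j)=u_j$. Define the errors in value and in time by
$$\Delta(t)=Y(\phi(t))-S_{\lfloor t\rfloor},\qquad\theta(t)=\tau(\phi(t))-g(t).$$
Write $\Delta_j=\Delta(i_j)$ and $\theta_j=\theta(i_j)$, and put
$$\Xi_j=|\theta_j|+\ell^{-10}|\Delta_j|,\qquad x_*=\ell^{-50}\sqrt n.$$

Suppose that the first $i_j$ pairs and $Y|_{[0,u_j]}$ have been constructed. If block $j$ is not regular, sample the next discrete block and $Y|_{[u_j,u_{j+1}]}$ independently, each from its own conditional law.

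If block $j$ is regular, sample the discrete block and a reference path $Y^0$ by Lemma 8(a). Then obtain $Y(u_j+\cdot)=Y^1$ from $Y^0$ in one of two ways.

* If $x_j\ge x_*$ and $\Xi_j\le\ell^{44}$, the block is *steered*. Use Lemma 8(c) with the unique function $f_j$ of the form described there for which
$$f_j(0)=\Delta_j,\qquad\int_0^{M'}f_j(v)\,dv=\theta_jx_j^2.\tag{17}$$
It satisfies $\|f_j\|\le C\ell^{10}\Xi_j\le C\ell^{54}\le\sqrt{M_j}$.
* Otherwise use Lemma 8(b) with $y=Y(u_j)$.

After block $J-1$, complete $Y$ from its conditional law.

These choices can be made measurably. Only countably many admissible triples occur, and the couplings in (b) and (c) are explicit in their parameters. Given the whole past of the construction, each new piece has its correct conditional law, and $u_{j+1}$ is already known. By the Markov properties of the two processes, the marginals are those of $\mathcal T_n$ and $Y$.

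Consider the event that the bound in Lemma 8(a), or the identity $Y^1=Y^0+f_j$, fails in one of the first $2\ell^{12}$ blocks. Its probability is
$$O\big(\ell^{12}\cdot\ell\cdot\ell^{54}\cdot\ell^5/x_*\big)=O(\ell^{122}n^{-1/2}).$$
From now on, assume that there is no such failure and that (D1)–(D4) and (B1)–(B3) hold. The rest of the argument is deterministic.

**Step 3: errors in value.** In a block with $x_j<\ell^{10}$, both durations are $O(\ell^{10})$. So $|\Delta|$ grows by $O(\ell^6)$, by (D1) and (B1). In an unsteered regular block it grows by at most $\ell^3$. In a steered block, $|\Delta(t)|\le\ell^3+\|f_j\|$ and $|\Delta_{j+1}|\le\ell^3$. By (15),
$$|\Delta_j|\le C\ell^{18}\quad\text{for all }j,\qquad|\Delta(t)|\le C\ell^{54}\quad\text{for all }t.\tag{18}$$

**Step 4: errors in time.** In a regular block, write $x=x_j$ and $M=M_j$. By Lemma 8(a) and (D4), for $0\le t\le M$,
$$\begin{aligned}\int_0^{tM'/M}\frac{dv}{Y^0(v)}&=\int_0^t\frac{ds}{S_{i_j+\lfloor s\rfloor}}+O\Big(\frac{\ell\sqrt M}x+\frac{\ell^3M}{x^2}\Big)\\&=g(i_j+t)-g(i_j)+O(\ell^{-4}).\end{aligned}\tag{19}$$
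There are three cases.

If $x_j<\ell^{20}$, both durations are $O(\ell^{30})$. By (B2) and $g'\le1$, the function $\theta$ changes by $O(\ell^{31})$ within the block.

If $x_j\ge\ell^{20}$ and the block is not steered, (18) and (19) show that $\theta$ changes by $O(\ell^{-4}+|\Delta_j|M/x^2)=O(\ell^8)$.

If the block is steered, then $Y^0=x(1+O(\ell^{-4}))$, and so
$$\frac1{Y^0+f_j}=\frac1{Y^0}-\frac{f_j}{x^2}\big(1+O(\ell^{-4})\big).$$
Integrate and use (19). By (17), the term $-f_j/x^2$ cancels $\theta_j$ at the end of the block. Since $\|f_j\|M'/x^2\le C\Xi_j$, we get
$$\sup_{i_j\le t\le i_{j+1}}|\theta(t)|\le C(\Xi_j+\ell^{-4}),\qquad\Xi_{j+1}\le C\ell^{-4}(1+\Xi_j).\tag{20}$$

In all three cases $|\theta_{j+1}|\le|\theta_j|+C\ell^{31}$. By (15),
$$\Xi_j\le C\ell^{43}\quad\text{for all }j,\qquad|\theta(t)|\le\ell^{44}\quad\text{for all }t.\tag{21}$$
Hence every block with $x_j\ge x_*$ is steered.

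If $S_{\lfloor t\rfloor}\ge2x_*$, then (14) and $x_0=1$ show that the block containing $t$ and the twelve blocks before it all start at levels at least $x_*$. Iterating (20) gives
$$|\theta(t)|\le C\ell^{-4}\qquad\text{whenever }S_{\lfloor t\rfloor}\ge2x_*.\tag{22}$$

**Step 5: conclusion.** For $k\le g(N)$, take $t=I_k$. By (18),
$$X(k+\theta(t))=Y(\phi(t))=Z_k+O(\ell^{54}).$$
Apply (B3) at the point $k+\theta(t)$. If $Z_k\ge2x_*$, use (22) and $\|X\|\le\ell\sqrt n$ to get $|Z_k-X(k)|\le Cn^{1/4}\ell^{-1/2}$. If $Z_k<2x_*$, use (21) to get $|Z_k-X(k)|\le C\ell^{23}\sqrt{x_*}=Cn^{1/4}\ell^{-2}$.

For $k>g(N)$, we have $Z_k=0$ and $k\ge\tau(u_J)-\ell^{44}$. After time $\tau(u_J)$ we have $X\le C\ell^4$, by (B1) and $U-u_J\le2\ell^6$. So (B3) gives $X(k)\le C\ell^{46}$. This proves the first assertion.

For the second assertion, never steer. All the required events then hold w.o.p., and (18) and (21) remain valid. Now (B3) gives the bound $C\ell^{23}(\ell\sqrt n)^{1/2}\le n^{1/4}\ell^{24}$. ∎

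**Proof of Theorem 1(a), (c) and Theorem 3(a).** By (7), Theorem 3(a) is the first assertion of Proposition 9.

A unit time interval for $X$ corresponds to an interval of length at most $\|X\|$ for $Y$. By (10), the oscillation of $X$ on it is at most $C_K\sqrt{\|X\|\log n}$. In both couplings, the bound of Proposition 9 and (B1) give $Z^*\le2\|X\|$. By (6), outside a further event of probability $O(n^{-K})$,
$$\|L_n-\mu X\|\le C_K\sqrt{\|X\|\log n}+\mu\max_k|Z_k-X(k)|.$$
In the first coupling, the last term is smaller than the first by (B1). Taking $K=1$ and dividing by $\sqrt n$ gives (a). The second coupling, with $K$ arbitrary, gives (c). ∎

## 6. Lower bounds

**Proof of Theorem 1(b).** An *$m$-zigzag* of a path consists of four times $v,v+m,v+2m,v+3m$ between which the path goes up, down and up, each time by at least $c_0\sqrt{m\log n}$. Choose $c_0$ so small that, for Brownian motion of variance $\sigma^2$, four given times form a zigzag with probability at least $n^{-0.1}$.

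Let $m\le n^{0.6}$. By independence of increments, Brownian motion has no $m$-zigzag in a given interval of length $n^{0.9}$ with probability at most $\exp(-n^{0.2}/4)$.

Suppose that $[u,u+n^{0.9}]\subset[0,U-1]$ and $1\le Y(u)\le2\ell\sqrt{U-u}$. Then the density (9) on this interval is at most $\exp(C\ell^2)$. Take a union bound over integers $u$ and $m\le n^{0.6}$, and use (B1). We find that w.o.p. every such interval with $Y(u)\ge1$ contains an $m$-zigzag of $Y$, for every such $m$.

By (B1), $Y\ge\|Y\|/2$ on one of these intervals near the maximum of $Y$. Take a zigzag in it with $m=\lfloor\|Y\|/7\rfloor$. Its image under $\tau$ has length at most $6/7$. On this image $L_n$ consists of at most two affine pieces, so it cannot go strictly up, down and up. Hence at one of the four points
$$|L_n-\mu X|\ge\tfrac12\mu c_0\sqrt{m\log n}.$$
The event used depends only on $Y$, so the bound holds in every coupling. ∎

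**Proof of Corollary 2.** By Jeulin's theorem, $\|\lambda\|$ has the law of $\alpha\|\mathbf e\|$. The formula for $\Theta$ gives
$$\mathbf P(\|\lambda\|>C\sqrt{\log n})\le n^{-1},\qquad\mathbf P\big(\|\lambda\|\ge\tfrac\alpha4\sqrt{\log n}\big)\ge n^{-1/8}.$$
By Strassen's theorem, $d_{\rm P}$ is the infimum of those $\varepsilon$ for which some coupling has $\mathbf P(\|\lambda_n-\lambda\|>\varepsilon)\le\varepsilon$. Theorem 1(a) and (b) now give both bounds on $d_{\rm P}$.

The lower bound on $W_p$ follows from (b). For the upper bounds, note that $\|\lambda_n\|\le\sqrt n$ always, and $\|\lambda_n\|\le C\ell$ w.o.p. by (D2) and (6). Also $\|\lambda\|$ has Gaussian tails. So the exceptional event in (a) contributes at most $n^{-1/2}(\log n)^{O(1)}$ to $\mathbf E\|\lambda_n-\lambda\|^p$. This is $o(n^{-p/4})$ when $p<2$. For $p\ge2$, use (c) in the same way. ∎

**Proof of Theorem 3(b).** We compare the largest one-step increments of the two processes.

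First work without conditioning, and write $L$ for the profile of $\mathcal T$. Let $\mathcal F_k$ be generated by the pairs at skeleton vertices of depth less than $k$. Up to an $\mathcal F_k$-measurable term, $L(k+2)-L(k+1)$ equals
$$\sum_{v\text{ at depth }k}\big(D_v(2)-D_v(1)+\mu_1\xi_v-\mu_2\big)+\sum_{v\text{ at depth }k+1}\big(\xi_v+D_v(1)-1-\mu_1\big).$$
Both sums run over skeleton vertices and have centred terms. Let $s_1,s_2$ be the variances of these terms. Counting only $\xi$ and the bundles of two or three leaves, we get
$$s_1\ge2\rho^2+3\rho^3>0.345,\qquad s_2>1.345,\qquad s:=s_1+s_2>1.69.$$

Condition on $\mathcal F_k$ and suppose that $Z_k=z\ge n^{0.4}$. Then $Z_{k+1}=(1+o(1))z$ w.o.p. Ask that the $i$th sum have the sign of the $\mathcal F_k$-measurable term and absolute value at least $1.25(s_i/s)\sqrt{z\log n}$, for $i=1,2$. Apply Cramér's moderate deviation theorem to the two sums in turn. This shows that
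$$|L(k+2)-L(k+1)|\ge1.25\sqrt{Z_k\log n}\tag{23}$$
has conditional probability at least $n^{-1.25^2/(2s)-o(1)}\ge n^{-0.47}$.

Now try every second value of $k$. It follows that in $\mathcal T_n$, w.o.p., every run of $n^{0.48}$ consecutive generations of size at least $n^{0.4}$ contains a $k$ satisfying (23).

By Proposition 9 and (B1), $Z^*\ge\sqrt n/(2\ell)$ w.o.p. By (D1), $|Z_{k+j}-Z_k|\le\ell\sqrt{jZ^*}$. So the $n^{0.48}$ generations following a largest one have size $(1-o(1))Z^*$. Hence, w.o.p.,
$$\max_k|L_n(k+1)-L_n(k)|\ge1.24\sqrt{Z^*\log n}.\tag{24}$$

Lévy's modulus of continuity [14] holds with the same constant for the three-dimensional bridge, by projecting on a finite net of directions. So the increments of $\mathbf e$ over intervals of length at most $\eta\to0$ are at most $(1+o(1))\sqrt{2\eta\log(1/\eta)}$. Take $\eta=\|X\|/U$, which has order $n^{-1/2}$ in probability. Since $\sigma=1$ and $\mu<1.22$, with probability $1-o(1)$,
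$$\max_k\mu|X(k+1)-X(k)|\le1.22\sqrt{\|X\|\log n}.\tag{25}$$

In any coupling, put $\mathcal D=\max_k|L_n(k)-\mu X(k)|$. If $\mathcal D>\sqrt{\|X\|\log n}$, there is nothing to prove. Otherwise (6), (10) and (B1) give $Z^*=(1+o(1))\|X\|$. Then (24) and (25) give $2\mathcal D\ge0.01\sqrt{\|X\|\log n}$. ∎

## 7. The height

Let $H$ be the height of $\mathcal T$, and define
$$T_k(z)=\mathbf E[z^{|\mathcal T|};H<k],\qquad e_k=T-T_k,\qquad G_k(z,v)=\mathbf E[z^\zeta v^\xi;\ D\text{ has height}\le k].$$
Then $T_0=0$ and $T_{k+1}=G_k(z,T_k)$. By induction, each $T_k$ is analytic in a neighbourhood of the closed unit disc. For some $q<1$, we have $G-G_k=O(q^k)$ in a polydisc of radius greater than 1.

### The iteration at $z=1$

Put $a=\sigma^2/2$, $a_3=\mathbf E[\xi(\xi-1)(\xi-2)]/6$, $p_k=e_k(1)$ and $\kappa_k=1/(ap_k)$. We have $p_k\to0$. Kolmogorov's survival estimate for the skeleton gives $p_k\ge c/k$. Moreover,
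$$p_{k+1}=p_k-ap_k^2+a_3p_k^3+O(p_k^4+q^k).$$
Take reciprocals, as in [9], and note that $\gamma=1-a_3/a^2$. This gives
$$\kappa_{k+1}=\kappa_k+1+\gamma/\kappa_k+O(\kappa_k^{-2}+k^2q^k).$$
We obtain first $\kappa_k\sim k$, then $\kappa_k=k+O(\log k)$, and finally
$$\kappa_k=k+\gamma\log k+O(1),\qquad\kappa_{k+1}-\kappa_k=1+O(1/k).\tag{26}$$

### The iteration near $z=1$

Write $z=e^{-w^2}$, and regard $T$ and $e_k$ as analytic functions of $w$, as in (4). Put
$$\epsilon=\sigma^2\beta w=\sqrt2\,\alpha w,\qquad f(t)=\frac{\epsilon}{a(e^{\epsilon t}-1)},\qquad f_k=f(\kappa_k).$$

**Lemma 10.** There is $w_*>0$ such that all the $e_k$ continue analytically to the sector $|w|\le w_*$, $|\arg w|\le\pi/3$. In this sector, for all $k\ge1$,
$$|e_k-f_k|\le C|w|^2e^{-ck|w|}.$$

*Proof.* The recurrence is $e_{k+1}=\Psi_k(e_k)$, where $\Psi_k(v)=G(z,T)-G_k(z,T-v)$. For small $w$ and $v$, (4) gives
$$\begin{aligned}\Psi_k(v)&=v-\epsilon v-av^2+O\big((|w|+|v|)^2|v|+q^k\big),\\ \Psi_k'(v)&=1-\epsilon-2av+O\big((|w|+|v|)^2+q^k\big).\end{aligned}\tag{27}$$

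Since $T_k$ is analytic at $z=1$, we have $e_k=p_k-\beta w+O_k(w^2)$. Direct expansion gives the same formula for $f_k$. Thus, for each fixed $k$,
$$e_k-f_k=O_k(w^2).\tag{28}$$

*The residual.* For large $k$, let $R_k=\Psi_k(f_k)-f_{k+1}$. Let $w$ lie either in the sector or in the full disc $|w|\le c_1/k$, where $c_1$ is small. For $\kappa_k\le t\le\kappa_{k+1}$, we have $|f(t)|\le Ck^{-1}e^{-ck|w|}$. Also
$$f'=-\epsilon f-af^2,\qquad f''=-(\epsilon+2af)f'.$$
Taylor's formula, (26) and (27) give
$$|R_k|\le C(|w|+1/k)^2k^{-1}e^{-ck|w|}.$$
On the disc, $R_k$ is therefore analytic and $O(k^{-3})$. By (28), it vanishes to second order at $w=0$. The Schwarz lemma improves the bound on the disc to $Ck^{-3}(k|w|)^2$. Outside the disc, $1/k\le|w|/c_1$. So throughout the sector,
$$|R_k|\le C|w|^2k^{-1}e^{-ck|w|}.\tag{29}$$

*Contraction.* We have $\epsilon+2af_k=\epsilon\coth(\epsilon\kappa_k/2)$. For $s=x+iy\ne0$ with $|y|\le\sqrt3x$,
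$$\operatorname{Re}(s\coth s)=\frac{x\sinh2x+y\sin2y}{\cosh2x-\cos2y}>0.$$
Indeed, if $|y|\le\pi/2$ then $y\sin2y\ge0$. Otherwise $x>\pi/(2\sqrt3)$, so $\sinh2x>\sqrt3$. Compactness and the behaviour at $0$ and $\infty$ then give $\operatorname{Re}(s\coth s)\ge c(1+|s|)$.

By (27), there are $k_0$ and $c_2>0$ such that, for $k\ge k_0$ and small $w$ in the sector,
$$|\Psi_k'(f_k)|\le1-2c_2(|w|+1/k).$$
We may assume that $c_2$ is at most the constant $c$ in (29). As long as $\delta_k=|e_k-f_k|$ is small, it satisfies
$$\delta_{k+1}\le\big(1-2c_2(|w|+1/k)+C\delta_k\big)\delta_k+C|w|^2k^{-1}e^{-c_2k|w|}.$$

By (28), we can choose $K\ge C/(2c_2)$ so that $\delta_k\le K|w|^2e^{-c_2k|w|}$ for $k\le k_0$ and small $w$. Then choose $w_*$ so small that also $CKw_*\le c_2$. If this bound holds for some $k\ge k_0$, then
$$\delta_{k+1}\le K|w|^2e^{-c_2k|w|}(1-c_2|w|)\le K|w|^2e^{-c_2(k+1)|w|}.$$
The induction also keeps $e_k$ in the domain of $\Psi_k$, which gives the analytic continuation. ∎

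### Proof of Theorem 4

We first bound $e_k$ away from the singularities. Consider the compact set obtained from the unit circle by removing small open arcs around the $d$th roots of unity. There $|G_v(z,T)|\le1-2c$. So in a neighbourhood of this set,
$$|e_{k+1}|\le(1-c)|e_k|+Cq^k$$
whenever $|e_k|$ is below a small constant. Since $e_k\to0$ uniformly on the unit disc, we can start this iteration at one large index, after shrinking the neighbourhood. Hence the $e_k$ are analytic and uniformly bounded in a fixed neighbourhood of the set.

Let $\Gamma$ be the contour, oriented upwards, formed by the arc $\{|w|=n^{-1/2},\ |\arg w|\le\pi/3\}$ and the rays $\{|w|\ge n^{-1/2},\ \arg w=\pm\pi/3\}$. In Cauchy's formula for $[z^n]e_k$, follow the images of $\Gamma$ near the $d$ singularities. Join them by arcs of a fixed circle of radius slightly greater than 1. Since $e_k(\omega z)=\omega e_k(z)$, the $d$ singularities contribute equally. By Lemma 10, for $1\le k\le n$,
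$$[z^n]e_k=\frac d{2\pi i}\int_\Gamma f_k\,e^{nw^2}\,2w\,dw+O\big(n^{-2}e^{-ck/\sqrt n}\big).$$
The arcs and the tails of $\Gamma$ contribute $O(e^{-cn})$, which has been absorbed in the error term.

Expand $f_k=2\beta w\sum_{m\ge1}\exp(-\sqrt2\,\alpha m\kappa_kw)$. Integrate term by term, using the Gaussian integral
$$\frac1{2\pi i}\int_\Gamma w^2e^{nw^2-sw}\,dw=\frac1{4\sqrt\pi\,n^{3/2}}\Big(\frac{s^2}{2n}-1\Big)e^{-s^2/(4n)}.$$
Dividing by (5), we obtain
$$\mathbf P(H_n\ge k)=\Theta\Big(\frac{\alpha\kappa_k}{2\sqrt n}\Big)+O\big(n^{-1/2}e^{-ck/\sqrt n}\big).\tag{30}$$
This also holds for $k>n$, since then the left side is zero and the main term is smaller than the error.

It remains to replace $\kappa_k$ by $k+\frac\gamma2\log n$. For $k\ge n^{1/4}$, both numbers lie in $[k/2,2k]$. By (26), they differ by $O(1+|\log(k/\sqrt n)|)$. By (11), the replacement changes (30) by $O(n^{-1/2}e^{-ck/\sqrt n})$. For $k<n^{1/4}$, both values of $\Theta$ are $1-O(e^{-c\sqrt n})$. This proves the first formula of the theorem.

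For the moments, put $H^*=\frac{2\sqrt n}\alpha\|\mathbf e\|-\frac\gamma2\log n$. The main term of the first formula is $\mathbf P(H^*\ge k)$. Multiply that formula by $k^r-(k-1)^r$ and sum over $k\ge1$. This gives
$$\mathbf EH_n^r=\mathbf E\max(\lfloor H^*\rfloor,0)^r+O(n^{(r-1)/2})=\mathbf E(H^*)^r+O(n^{(r-1)/2}).$$
The binomial theorem completes the proof. ∎
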